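\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Dirac-Coulomb local smoothing by two multipliers]
{Local smoothing for the massless Dirac-Coulomb equation: a proof by two multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cacciafesta--S\'er\'e local smoothing estimates for the massless Dirac-Coulomb equation in $2$ and $3$ dimensions, for the whole range of charges and weights. It rests on two integrations by parts in each partial wave, and uses neither generalized eigenfunctions nor special functions.
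\end{abstract}

\maketitle

\section{Introduction and generalities}

Let $n=2,3$ and $|\nu|<\frac{n-1}2$. We are concerned with the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
iu_t+Hu=0,\qquad H=\mathcal D_n-\dfrac{\nu}{|x|},\\
u(0,\cdot)=f\in L^2(\mathbb R^n;\mathbb C^N),
\end{cases}
\end{equation}
where $N=2$ if $n=2$ and $N=4$ if $n=3$. With
$$
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
$$
the free operators are
$$
\mathcal D_2=-i(\sigma_1\partial_1+\sigma_2\partial_2),\qquad
\mathcal D_3=-i\sum_{j=1}^3\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix}\partial_j .
$$
As usual, $H$ stands for the distinguished self-adjoint extension, and $u=e^{itH}f$.

For small potentials of subcritical size, smoothing estimates for the Dirac flow follow by perturbation from the free case, see \cite{DF}. The Coulomb potential scales exactly like $\mathcal D_n$ and is not covered by that theory. Cacciafesta and S\'er\'e \cite{CS} obtained smoothing estimates for \eqref{eq} by adapting the treatment of the inverse square potential in \cite{BPST}. They diagonalize each radial operator by a transform whose kernel is made of confluent hypergeometric functions. They then express a weighted integral of this kernel through the analytic continuation of an Appell series, and study the resulting ${}_3F_2$ series for large angular momentum.

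Later, uniform pointwise bounds for the same kernel were proved by steepest descent in \cite{CSZ}; see \cite{Da} for dimension $2$. Together with the transform and Plancherel's theorem, such bounds give a second route to weighted $L^2$ estimates, which is the one followed in the recent work \cite[Section 3]{CDXZ}. Virial and commutator methods for Dirac operators have also been developed, for instance in \cite{BDF,AI,CFP}. We do not know of an argument of that kind which reaches all the charges and weights of \cite{CS}.

The purpose of this note is to give one. By a criterion of Kato \cite{Ka}, it is enough to estimate states whose energy lies in a short interval around a point $E$. At angular momentum $k$, a virial multiplier controls such a state for $r\gtrsim|k/E|$, and a Hardy multiplier carries the bound down to $r=0$. Both are explicit $2\times2$ matrices, so uniformity in $k$ can be read off the constants. Only the partial wave decomposition and basic functional analysis are taken for granted.

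\medskip
\noindent\textbf{Notations.}
We set $B_2=\mathbb Z+\frac12$ and $B_3=\mathbb Z\setminus\{0\}$. For $k\in B_n$, $\Pi_k$ is the orthogonal projection onto the partial waves of index $k$ (see Subsection \ref{pw}). For $k_0\in B_n$ we let
$$
L^2_{\geq k_0}=\{f\in L^2(\mathbb R^n;\mathbb C^N):\ \Pi_kf=0\text{ whenever }|k|<|k_0|\};
$$
this is the space called $L^2((0,\infty))\otimes\mathcal H^n_{\geq k_0}$ in \cite{CS}. The symbol $\|\cdot\|$ without subscript is the norm of $L^2((0,\infty),dr;\mathbb C^2)$, or the associated operator norm. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $\mathbb C^2$. For a matrix $A$, $|A|$ is its operator norm and $\re A=\frac12(A+A^*)$. Scalars are identified with multiples of the identity matrix.

\medskip
We prove the following result, in which \eqref{mor} is Theorem 1.1 of \cite{CS}.

\begin{theorem}\label{main}
Let $n=2,3$, $|\nu|<\frac{n-1}2$, $k_0\in B_n$ and
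\begin{equation}\label{range}
\tfrac12<\alpha<\sqrt{k_0^2-\nu^2}+\tfrac12 .
\end{equation}
There is $C=C(\nu,\alpha,k_0)$ such that, for all $f\in L^2_{\geq k_0}$, the solution of \eqref{eq} satisfies
\begin{equation}\label{mor}
\big\||x|^{-\alpha}|H|^{1/2-\alpha}u\big\|_{L^2_tL^2_x}\leq C\|f\|_{L^2}.
\end{equation}
More precisely, with the constant $c_{k_0}$ given by \eqref{ck},
\begin{equation}\label{mor2}
\big\||x|^{-\alpha}|H|^{1/2-\alpha}u\big\|^2_{L^2_tL^2_x}\leq
\pi c_{k_0}\sum_{|k|\geq|k_0|}|k|^{1-2\alpha}\|\Pi_kf\|_{L^2}^2 .
\end{equation}
\end{theorem}

\begin{remark}
The operator $|H|^{1/2-\alpha}$ is unbounded. We prove the estimates for every $f\in L^2_{\geq k_0}$ in its domain. These data are dense, and for the others the left-hand side is defined, as is customary, by continuous extension.
\end{remark}

\begin{remark}
The factor $|k|^{1-2\alpha}$ in \eqref{mor2} is a gain of $\alpha-\frac12$ angular derivatives over \eqref{mor}. Such a gain is familiar for the free wave equation, see \cite{Ho}. The endpoint $\alpha=\frac12$ is false, as was suspected in \cite{CS}; see Remark \ref{fail}.
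\end{remark}

\begin{remark}
The ingredients have classical antecedents. The matrix $r-V/E$ of Lemma \ref{virial} is the dilation multiplier $r\partial_r$, rewritten by means of the equation and damped at infinity in the manner of Morawetz \cite{Mo}. Related quadratic forms are used to bound solutions of one-dimensional Dirac systems in \cite{We,Sch}. Lemma \ref{hardy} is a truncated version, with a Coulomb term, of the weighted Hardy--Dirac inequalities of \cite{DELV,AT}. The passage from spectral projections to time integrals is one implication of \cite[Theorem 5.1]{Ka}, which we reprove in the form needed here.
\end{remark}

Section \ref{setup} recalls the radial reduction and records the integration by parts. Section \ref{proofsec} contains the proof of Theorem \ref{main}. For completeness, the known description of the radial domains is checked in an appendix.

\section{The setup}\label{setup}

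\subsection{Partial wave decomposition}\label{pw}
For $k\in B_n$ put
\begin{equation}\label{dk}
d_k=J\frac d{dr}+\frac Vr,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad V=k\sigma_1-\nu .
\end{equation}
Note that $J^*=J^{-1}=-J$, $V^*=V$ and $|V|=|k|+|\nu|\leq2|k|$.

We use the standard separation of variables; see \cite[Section 4.6]{Th} for $n=3$ and \cite[Section 2]{MM} for $n=2$. The space $L^2(S^{n-1};\mathbb C^N)$ has an orthonormal basis of smooth spinors $\Xi^\pm_{k,m}$, where $k\in B_n$ and $m$ runs over a finite set depending on $k$, such that the isometries
$$
(U_{k,m}\varphi)(r\omega)=r^{-\frac{n-1}2}\big(\varphi_1(r)\Xi^+_{k,m}(\omega)+\varphi_2(r)\Xi^-_{k,m}(\omega)\big)
$$
satisfy $HU_{k,m}\varphi=U_{k,m}d_k\varphi$ for $\varphi\in C_c^\infty((0,\infty);\mathbb C^2)$. Conventions for the sign of $k$ vary, but this does not affect Theorem \ref{main}. We write $f_{k,m}=U_{k,m}^*f$ and $\Pi_k=\sum_mU_{k,m}U_{k,m}^*$.

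The choice of the distinguished extension amounts to requiring finite potential energy, in the following sense (see the Appendix).

\begin{proposition}\label{domain}
The operator $d_k$ is self-adjoint on
$$
\mathfrak D_k=\big\{\varphi\in AC_{\rm loc}((0,\infty);\mathbb C^2):\ \varphi,\ r^{-1/2}\varphi,\ d_k\varphi\in L^2\big\},
$$
and the unitary map $f\mapsto(f_{k,m})$ transforms $H$ into $\bigoplus_{k,m}d_k$.
\end{proposition}

\subsection{The multiplier inequality}
The next lemma will be applied twice.

\begin{lemma}\label{mult}
Let $E\in\mathbb R$ and $\varphi\in\mathfrak D_k$. Let $A$ be a bounded, locally Lipschitz function on $(0,\infty)$ with values in the Hermitian $2\times2$ matrices, and set
$$
Q=A'+2\re\big(AJ(V/r-E)\big).
$$
If $Q\geq q$ a.e., where $q$ is a real function with $q|\varphi|^2\in L^1$, then
$$
\int_0^\infty q|\varphi|^2\,dr\leq2\int_0^\infty|A|\,|\varphi|\,|(d_k-E)\varphi|\,dr .
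$$
\end{lemma}

\begin{proof}
With $g=(d_k-E)\varphi$ we have $\varphi'=J(V/r-E)\varphi-Jg$. Hence
$$
\langle A\varphi,\varphi\rangle'=\langle Q\varphi,\varphi\rangle-2\re\langle AJg,\varphi\rangle
\geq q|\varphi|^2-2|A||\varphi||g|.
$$
Since $\int_0^\infty(1+r^{-1})|\varphi|^2dr<\infty$, there are sequences $s_j\to0$ and $r_j\to\infty$ along which $\varphi$ tends to $0$. Integrate over $(s_j,r_j)$ and let $j\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

Throughout this section $|k|\geq|k_0|$. Condition \eqref{range} says that $\alpha>\frac12$ and that
$$
\kappa=\kappa_k:=|k|-\sqrt{\nu^2+(\alpha-\tfrac12)^2}
$$
is positive for all such $k$. We define
\begin{equation}\label{ck}
c_k=\frac{4\alpha}{2\alpha-1}\Big(2+\frac1{\kappa_k}\Big)\Big(1+\frac{8|k|}{\kappa_k}\Big)^{2\alpha}.
\end{equation}
Both $1/\kappa_k$ and $|k|/\kappa_k$ decrease as $|k|$ grows, so $c_k\leq c_{k_0}$.

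\subsection{The strategy}
The theorem reduces to a bound on spectral projections.

\begin{proposition}\label{key}
The operator $d_k$ is injective. Moreover, if $E\in\mathbb R$, $0<\delta\leq|E|$ and $P=\mathbf 1_{[E-\delta,E+\delta)}(d_k)$, then
\begin{equation}\label{window}
\|r^{-\alpha}P\|^2\leq c_k\,|E/k|^{2\alpha-1}\,\delta .
\end{equation}
\end{proposition}

Let us assume this for the moment. By injectivity, the domain of $|H|^{1/2-\alpha}$ in $L^2_{\geq k_0}$ is dense in that space. Take $f$ in this domain, fix $(k,m)$ and put $v=|d_k|^{1/2-\alpha}f_{k,m}$. For $\delta>0$ and $j\in\mathbb Z$ let
$$
E_j=(2j+1)\delta,\qquad P_j=\mathbf 1_{[E_j-\delta,E_j+\delta)}(d_k),\qquad
v_\delta(t)=\sum_{|j|\leq\delta^{-2}}e^{itE_j}P_jv .
$$
The functions $e^{itE_j}$ are orthogonal on any interval of length $\pi/\delta$, and $|E_j|\geq\delta$. Therefore \eqref{window} gives
\begin{align*}
\int_{|t|<\frac\pi{2\delta}}\|r^{-\alpha}v_\delta(t)\|^2dt
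&=\frac\pi\delta\sum_{|j|\leq\delta^{-2}}\|r^{-\alpha}P_jv\|^2
\leq\pi c_k|k|^{1-2\alpha}\sum_j|E_j|^{2\alpha-1}\|P_jv\|^2\\
&\leq\pi c_k|k|^{1-2\alpha}\big\|(|d_k|+\delta)^{\alpha-1/2}v\big\|^2 .
\end{align*}
Let $\delta\to0$. By the spectral theorem and dominated convergence, the last norm tends to $\|f_{k,m}\|$, and $v_\delta(t)\to e^{itd_k}v$ in $L^2$ for each $t$. As $\varphi\mapsto\|r^{-\alpha}\varphi\|$ is lower semicontinuous on $L^2$, Fatou's lemma yields
$$
\int_{\mathbb R}\big\|r^{-\alpha}|d_k|^{1/2-\alpha}e^{itd_k}f_{k,m}\big\|^2dt
\leq\pi c_{k_0}|k|^{1-2\alpha}\|f_{k,m}\|^2 .
$$
The partial waves are orthogonal on every sphere, so summing over $(k,m)$ gives \eqref{mor2}. Estimate \eqref{mor} follows with $C^2=\pi c_{k_0}|k_0|^{1-2\alpha}$.

\subsection{The main estimate}
It remains to prove Proposition \ref{key}. The first multiplier gives the required bound for a weight that is flattened near the origin.

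\begin{lemma}\label{virial}
Let $E\in\mathbb R\setminus\{0\}$ and $a=2|k/E|$. For all $\varphi\in\mathfrak D_k$,
$$
\|(r+a)^{-\alpha}\varphi\|^2\leq\frac{4\alpha}{2\alpha-1}\,a^{1-2\alpha}\,\|\varphi\|\,\|(d_k-E)\varphi\| .
$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{mult} with $A=hT$, where
$$
T=r-\frac VE,\qquad h=\frac{2\alpha\,a^{1-2\alpha}}{r+a}-\frac1{(r+a)^{2\alpha}} .
$$
Since $2\alpha>1$, we have $h>0$ and
$$
h'=\frac{2\alpha}{(r+a)^2}\big((r+a)^{1-2\alpha}-a^{1-2\alpha}\big)\leq0 .
$$
Also $|T|\leq r+a$, whence $|A|\leq2\alpha\,a^{1-2\alpha}$. The reason for choosing $T$ is that
$$
AJ(V/r-E)=-\frac{Eh}r\,TJT
$$
is skew-Hermitian and drops out of $Q$. Thus
$$
Q=h+h'T\geq h+(r+a)h'=(2\alpha-1)(r+a)^{-2\alpha},
$$
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

The second multiplier deals with the origin; this is where $\kappa>0$ matters. To keep all quantities finite, we fix $\eta>0$ and work with the weight
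$$
W=r^{-1/2}(r+\eta)^{1/2-\alpha},
$$
which increases to $r^{-\alpha}$ as $\eta\downarrow0$. Since $W\leq\eta^{1/2-\alpha}r^{-1/2}$, we have $W\varphi\in L^2$ for every $\varphi\in\mathfrak D_k$.

\begin{lemma}\label{hardy}
If $R>0$, $\varphi\in\mathfrak D_k$ and $Wd_k\varphi\in L^2$, then
$$
2\kappa\|W\varphi\|^2\leq2R\,\|W\varphi\|\,\|Wd_k\varphi\|+(2\kappa+1)\int_R^\infty r^{-2\alpha}|\varphi|^2dr .
$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{mult} with $E=0$ and
$$
A=-\sgn(k)\,w\,\sigma_3,\qquad w=\min(r,R)\,W^2 .
$$
This multiplier is bounded, and $|A|\leq RW^2$. Put $p=rw'/(2w)$. From $\sigma_3J=-\sigma_1$ and $|\nu\sigma_1+p\sigma_3|=\sqrt{\nu^2+p^2}$ we get
$$
Q=\frac{2w}r\Big(|k|-\sgn(k)(\nu\sigma_1+p\sigma_3)\Big)
\geq\frac{2w}r\Big(|k|-\sqrt{\nu^2+p^2}\Big).
$$
For $r<R$ we have $w/r=W^2$ and $|p|\leq\alpha-\frac12$, so $Q\geq2\kappa W^2$. For $r>R$ we have $w/r\leq W^2$ and $|p|\leq\alpha$. The last bracket is then at least $\kappa-\frac12>-\frac12$, so $Q\geq-W^2$. As $W\leq r^{-\alpha}$, we may take
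$$
q=2\kappa W^2-(2\kappa+1)r^{-2\alpha}\mathbf 1_{r>R},
$$
and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $d_k\varphi=0$, letting $R\to\infty$ in Lemma \ref{hardy} gives $\varphi=0$.

To prove \eqref{window}, observe that the range of $P$ lies in $\mathfrak D_k$. The closed operator $WP$ is therefore everywhere defined, and $M=\|WP\|$ is finite by the closed graph theorem. Let $\varphi=P\varphi$ with $\|\varphi\|\leq1$. Then $\|(d_k-E)\varphi\|\leq\delta$. Moreover $d_k\varphi$ is again in the range of $P$ and has norm at most $2|E|$, so
$$
\|W\varphi\|\,\|Wd_k\varphi\|\leq2|E|M^2 .
$$
Choose $R=\kappa/(4|E|)$ and $a=2|k/E|$. For $r\geq R$ we have $r+a\leq(1+8|k|/\kappa)r$, and Lemma \ref{virial} gives
$$
\int_R^\infty r^{-2\alpha}|\varphi|^2dr\leq
\Big(1+\frac{8|k|}\kappa\Big)^{2\alpha}\frac{4\alpha}{2\alpha-1}\,|E/k|^{2\alpha-1}\delta=:X .
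$$
By Lemma \ref{hardy},
$$
2\kappa\|W\varphi\|^2\leq\kappa M^2+(2\kappa+1)X .
$$
Taking the supremum over $\varphi$ and subtracting $\kappa M^2$, we find
$$
M^2\leq(2+1/\kappa)X=c_k|E/k|^{2\alpha-1}\delta .
$$
This bound does not depend on $\eta$, and \eqref{window} follows by monotone convergence as $\eta\downarrow0$.
\end{proof}

The proof of Theorem \ref{main} is complete.

\begin{remark}\label{fail}
Finite speed of propagation rules out $\alpha=\frac12$ in every partial wave. Let $\varphi(t)=e^{itd_k}\varphi_0$, with $\varphi_0\in C_c^\infty((0,1);\mathbb C^2)$ and $\|\varphi_0\|=1$. Multiplication by $b=\min(r,L)$ preserves $\mathfrak D_k$, and $[d_k,b]=b'J$ has norm $1$. Hence $\big|\frac d{dt}\int b|\varphi(t)|^2dr\big|\leq1$. Integrating in $t$ and letting $L\to\infty$, we get $\|r^{1/2}\varphi(t)\|^2\leq1+|t|$. By the Cauchy--Schwarz inequality, $\|r^{-1/2}\varphi(t)\|^2\geq(1+|t|)^{-1}$, which is not integrable.
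\end{remark}

\section{Appendix: the domain of the radial operators}

We verify Proposition \ref{domain}, which is classical and concerns only the definition of $H$.

The operator $d_k$ is symmetric on $\mathfrak D_k$, because the boundary terms $\langle J\varphi,\psi\rangle$ tend to $0$ along suitable sequences, as in Lemma \ref{mult}. Let $\psi$ be in the domain of the adjoint. Then $\psi\in AC_{\rm loc}$ and $\psi,d_k\psi\in L^2$, and we must show that $r^{-1/2}\psi\in L^2$.

The real matrix $JV$ has eigenvalues $\pm\gamma$, where $\gamma=\sqrt{k^2-\nu^2}>0$, with real eigenvectors $e_\pm$. Writing $\psi=\psi_+e_++\psi_-e_-$, we have $(r^{\mp\gamma}\psi_\pm)'=r^{\mp\gamma}g_\pm$ with $g_\pm\in L^2$. Thus, for some constant $z$,
$$
\psi_+(r)=r^\gamma\psi_+(1)-\int_r^1(r/s)^\gamma g_+(s)\,ds,\qquad
\psi_-(r)=zr^{-\gamma}+\int_0^r(s/r)^\gamma g_-(s)\,ds .
$$
Fix $0<\beta<\min(\gamma,\frac12)$. Using $(r/s)^\gamma\leq(r/s)^\beta$ in the first integral and the Cauchy--Schwarz inequality in both, we obtain $\psi=zr^{-\gamma}e_-+O(r^\beta)$ as $r\to0$. The function $\chi=r^\gamma e^{-r}e_+$ belongs to $\mathfrak D_k$, so its boundary term with $\psi$ must vanish:
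$$
0=\lim_{r\to0}\langle J\psi,\chi\rangle=z\det(e_-,e_+).
$$
Hence $z=0$ and $\psi\in\mathfrak D_k$. This proves self-adjointness.

It remains to identify $\bigoplus d_k$ with the distinguished extension. For $n=3$, that extension is characterized by the condition $|x|^{-1/2}\Phi\in L^2$ for all $\Phi$ in its domain \cite[Theorem 1.1]{ELS}; the mass term in that reference is bounded and does not affect domains. Every component $\Phi_{k,m}$ then lies in $\mathfrak D_k$. So $H\subset\bigoplus d_k$, and equality holds because both operators are self-adjoint.

For $n=2$ and $\nu\geq0$, the distinguished extension is the direct sum of self-adjoint radial operators having as a core either $C_c^\infty$ or $C_c^\infty+\mathbb C\chi$ \cite[Section 2]{MM}. These cores lie in $\mathfrak D_k$, so the radial operators coincide with ours. Negative charges reduce to positive ones through the identity $\sigma_3(\mathcal D_2-\nu/|x|)\sigma_3=-(\mathcal D_2+\nu/|x|)$. \qed

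\end{document}
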